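\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\PAC}{\widehat{\mathcal{A}}}
\newcommand{\Def}{\mathfrak{D}}
\newcommand{\cov}{\widetilde{\Pi}}
\newcommand{\dl}{\mathrm{d}l}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\title{A short proof of the strip parametrisation\\ for decorated hyperbolic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We give a short proof of Panda's theorem that, for a decorated ideal polygon with at most one puncture, strip deformations identify the pruned arc complex with the projectivised cone of admissible deformations. The proof uses plane convexity and a count of the cones that cover a generic point. It needs no information on the topology of the arc complex and applies to every strip template. It also gives the corresponding statements for the closed admissible cone and for undecorated polygons.

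\tableofcontents

\section{Introduction}

An ideal polygon is the convex hull of finitely many points at infinity of the hyperbolic plane $\HH$. Ideal polygons and their once-punctured analogues are the simplest crowned hyperbolic surfaces. They are called \emph{decorated} when a horoball has been chosen at each vertex. The arcs drawn on such a surface span a simplicial complex, the \emph{arc complex}. Complexes of this kind have served to describe Teichm\"uller spaces since the work of Harer \cite{harer} and Penner \cite{penner87,penner04}.

Arcs also describe the deformations of a fixed metric. Thurston \cite{thurston} lengthened the curves of a surface by cutting it along geodesic arcs and inserting strips. For a compact surface with geodesic boundary, the infinitesimal deformations that uniformly lengthen all closed geodesics form an open convex cone, studied by Goldman--Labourie--Margulis \cite{glm}. Danciger--Gu\'eritaud--Kassel \cite{dgk} proved that each of them comes from a unique weighted system of arcs, once the shape of the strip along each arc (the \emph{strip template}) is fixed. Panda \cite{panda} established the analogue for decorated polygons, where the \emph{admissible cone} $\Lambda(m)$ consists of the deformations that lengthen all edges and diagonals. We give a short proof of this result.

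\begin{thmA}[\cite{panda}]
Let $\Pi$ be a decorated $n$-gon with $n\geq 3$, or a decorated once-punctured $n$-gon with $n\geq 1$, and let $m$ be a decorated metric on $\Pi$. For every strip template, the projectivised infinitesimal strip map $\PP f$ sends the pruned arc complex $\PAC(\Pi)$ homeomorphically onto $\PP^+\Lambda(m)$. The latter is homeomorphic to $\R^{2n-4}$ in the first case and to $\R^{2n-2}$ in the second.
\end{thmA}

The undecorated version, proved separately in \cite{panda}, will follow in a few lines.

\begin{thmB}[\cite{panda}]
Let $\Pi$ be an ideal $n$-gon with $n\geq4$, or a once-punctured ideal $n$-gon with $n\geq2$, and let $m$ be a metric on $\Pi$. For every strip template, $\PP f$ is a homeomorphism from the arc complex $\AC(\Pi)$ to the sphere $\PP^+T_m\Def(\Pi)$, of dimension $n-4$ or $n-2$ respectively.
\end{thmB}

The proof in \cite{panda} follows the scheme of \cite{dgk}. One shows that $\PP f$ is a local homeomorphism at faces of codimension $0$, $1$ and $2$, the first two steps by a case analysis for each type of polygon. An induction on links handles higher codimension. Properness then makes $\PP f$ a covering, and the topology of the arc complex finishes the proof. The result was extended to the closed cone in \cite{pandaballs}, using shellings, and to larger surfaces in \cite{pandamargulis}. Gu\'eritaud--Panda \cite{gp} build on it to describe the faces of the cone. We know of no proof along other lines.

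Two observations shorten the argument. The first is that the Killing field of a strip along a finite arc is a difference $P-Q$ of vectors representing the endpoints of the arc. Allowing all such differences makes the set of templates convex, and turns the steps in codimension $0$ and $1$ into short statements about convex polygons. The second is that the arcs issuing from one vertex give a deformation which is visibly covered only once. A count of sheets then replaces the codimension $2$ step, the induction on links, properness and all results on the topology of arc complexes. The count also gives the theorem of \cite{pandaballs} on the closed cone for our polygons.

Several ingredients are borrowed. Tile maps, and the idea of testing a wall on one convenient template, come from \cite{dgk}. Confining a tile map to a projective triangle by induction along the dual tree is Panda's idea \cite{panda}; we use different triangles, and one convexity argument in place of the case analysis. Identity \eqref{eq:stress} is a homogeneous form of the classical self-stress on four points, used by Rote--Santos--Streinu \cite[\S2]{rss} to study expansive motions. The count of sheets is a standard way of recognising triangulations and fans \cite[Corollary 4.5.20]{drs}. Everything we need from these sources is proved below.

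Section \ref{sec:prelim} describes the polygons and their infinitesimal deformations. Section \ref{sec:arcs} recalls the combinatorics of arcs, and Section \ref{sec:strips} puts strip deformations in linear form. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minkowski space, horoballs and Killing fields}

Let $V=\R^{2,1}$, with bilinear form $\bil\cdot\cdot$. A point of $\HH$ (resp.\ $\partial\HH$) is a ray of future-pointing time-like (resp.\ light-like) vectors, and any vector of the ray is said to \emph{represent} it. Each geodesic spans a plane of $V$. A horoball is encoded by a vector $v$ representing its centre, and the signed distance between two horoballs is $\ln(-\bil v{v'}/2)$.

We identify $X\in V$ with the Killing field $y\mapsto X\cdot y$ defined by
\[ \bil{X\cdot y}{z}=\det(y,X,z). \]
A space-like $X$ is an infinitesimal translation along the geodesic $X^\perp$. A light-like $X$ is parabolic and preserves the horoballs centred at $\R X$. For $v$ light-like, the map $X\mapsto X\cdot v$ identifies $V/\R v$ with the tangent plane to the light cone at $v$, and $X\cdot v\in\R v$ when $X\in v^\perp$.

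\subsection{The four types of polygons}

A \emph{decorated $n$-gon} is given by horoballs $(v_i)_{i\in\Z/n\Z}$ with distinct, cyclically ordered centres; we then put $\Gamma=\{1\}$. A \emph{decorated once-punctured $n$-gon} is given by an ordered sequence of horoballs $(v_i)_{i\in\Z}$ with $v_{i+n}=Tv_i$, where $T$ is parabolic. We then put $\Gamma=\langle T\rangle$, and let $v_\infty$ represent the fixed point of $T$. In both cases $\Pi=\cov/\Gamma$, where $\cov$ is the convex hull of the centres. Forgetting the horoballs gives the two undecorated types. Until Section \ref{sec:undeco}, $\Pi$ is decorated and its metric $m$ is fixed.

We call the $v_i$ the \emph{vertices}, and write $e_i$ for the \emph{edge} from $v_i$ to $v_{i+1}$. We orient $V$ so that $\det(v_i,v_j,v_k)>0$ for distinct vertices in cyclic order.

Let $E=T_m\Def(\Pi)$ be the tangent space to the deformation space. Nearby parabolic elements are conjugate, so $T$ may be kept fixed while deforming. Hence $E$ is the space of $\Gamma$-equivariant families $(X_i)$, with $X_i\in V/\R v_i$, modulo the constant families with value in the fixed space $V^\Gamma$. Here $V^\Gamma=V$ without a puncture and $V^\Gamma=\R v_\infty$ with one, so that $N:=\dim E$ equals $2n-3$ or $2n-1$ respectively.

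By a \emph{connection} we mean an edge or a diagonal of $\Pi$, that is, the image of a geodesic $v_iv_j$, where $0<j-i\leq n$ in the punctured case. Differentiating the distance between the two horoballs gives, for $\gamma=v_iv_j$,
\begin{equation}\label{eq:length}
\dl_\gamma(X)=\frac{\det(v_i,\,X_j-X_i,\,v_j)}{|\bil{v_i}{v_j}|}.
\end{equation}
The \emph{admissible cone} $\Lambda=\Lambda(m)$ is the open convex cone in $E$ on which all the $\dl_\gamma$ are positive. We write $\PP^+$ for the quotient of a cone, minus the origin, by positive scalars.

\section{Arcs and arc complexes}\label{sec:arcs}

\subsection{The different kinds of arcs}

An \emph{arc} is a nontrivial isotopy class of embedded paths joining an edge to an edge (a \emph{finite} arc) or an edge to a vertex. As in \cite{panda}, we treat the vertices and edges of $\Pi$ alike, as the \emph{corners} of an abstract $2n$-gon, which is punctured if $\Pi$ is. A \emph{chord} is a diagonal of this $2n$-gon. In the punctured case it is the $\Gamma$-orbit of a pair of corners of $\cov$ which are at least $2$ and at most $2n$ steps apart, and it is a \emph{loop} if they are $2n$ steps apart. Two chords \emph{cross} if they have lifts whose four ends are distinct and interlaced.

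The chords with two vertices as ends are the connections; for instance $v_iv_{i+1}$ cuts off the single corner $e_i$. All other chords are arcs. The simplices of the \emph{arc complex} $\AC(\Pi)$ are the sets of pairwise non-crossing arcs. We allow the empty simplex.

\subsection{Tiles}

A simplex cuts the abstract $2n$-gon into \emph{tiles}. It is \emph{filling} if each unpunctured tile has at most one vertex among its corners and the punctured tile, if any, has none. This says exactly that no connection can be drawn inside a tile. In other words, \emph{a simplex is filling if and only if every connection crosses one of its arcs}. The \emph{pruned arc complex} $\PAC(\Pi)$ is the union of the interiors of the filling simplices.

A maximal set of non-crossing chords is a \emph{triangulation}. It has $N$ chords, and its tiles are triangles, together with one punctured monogon in the punctured case. Deleting a chord creates a quadrilateral or a punctured bigon, which contains exactly one other chord.

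\begin{lem}\label{lem:comb}
The maximal simplices of $\AC(\Pi)$ are triangulations, and they are filling. A filling simplex with $N-1$ arcs lies in exactly two maximal simplices.
\end{lem}

\begin{proof}
No side of a tile joins two vertices, so every tile has an edge among its corners. Unless the tile is a triangle or a punctured monogon, a new chord can be drawn from that corner, and this chord is an arc. So a maximal simplex is a triangulation, and every chord outside it, in particular every connection, crosses it. A filling simplex with $N-1$ arcs can be completed by exactly two chords, and neither is a connection.
\end{proof}

\section{Strip deformations}\label{sec:strips}

\subsection{Strip template}\label{sec:template}

A \emph{strip template} assigns to every arc a geodesic representative, a waist and a positive width. We impose no condition on how the representatives of different arcs meet.

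A lift of an arc $\alpha$ has two sides in $\cov$, which we call \emph{near} and \emph{far}. In the punctured case the near side is that of $v_\infty$; otherwise the choice is free. A vertex at an end of the arc is neither near nor far. We order the two ends so that the far side is traversed when going from the first to the second in the positive direction.

The infinitesimal strip deformation $f_\alpha\in E$ keeps the near side fixed and pushes the far side away by a Killing field $u_\alpha$. For a finite arc, $u_\alpha$ is a translation along the perpendicular to the arc at its waist. For an arc ending at a vertex, it is parabolic and fixes that vertex. This is done equivariantly on all lifts, whose far sides are disjoint. Thus $f_\alpha$ is the family
\begin{equation}\label{eq:strip}
X_i=\begin{cases}u_{\tilde\alpha}&\text{if $v_i$ is a far vertex of a lift $\tilde\alpha$ of $\alpha$,}\\ 0&\text{otherwise.}\end{cases}
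\end{equation}
Without a puncture, exchanging the two sides replaces $u_\alpha$ by $-u_\alpha$. This changes the family by a constant, so $f_\alpha$ is unaffected.

We define a convex set $U_\alpha\subset V$ as follows. If $\alpha$ is finite, $U_\alpha$ is the set of differences $P-Q$, where $P$ and $Q$ represent points of the first and second edge. If $\alpha$ has a vertex $v$ as first (resp.\ second) end, $U_\alpha$ is the ray $\R_{>0}v$ (resp.\ $\R_{<0}v$).

\begin{lem}
For every strip template, $u_\alpha\in U_\alpha$.
\end{lem}

\begin{proof}
Let $P,Q$ represent the endpoints of the geodesic arc. A translation whose axis is perpendicular to the arc is a space-like vector in the plane of the arc. So it is a combination of $P$ and $Q$ with coefficients of opposite signs. A parabolic field fixing $v$ is a multiple of $v$. In both cases $\pm u_\alpha=aP-bQ\in U_\alpha$ for some $a,b\geq0$. For a far vertex $z$,
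\[\bil{(aP-bQ)\cdot(P+Q)}{z}=(a+b)\det(P,z,Q)>0.\]
So $aP-bQ$ points towards the far side, and the sign is $+$.
\end{proof}

From now on a \emph{template} is any equivariant choice of vectors $u_\alpha\in U_\alpha$, and $f_\alpha$ is defined by \eqref{eq:strip}. Templates form a convex set.

A \emph{weighted system} is a formal sum $x=\sum c_\alpha\alpha$, with $c_\alpha\geq0$, whose support is a simplex. The \emph{infinitesimal strip map} is $f(x)=\sum c_\alpha f_\alpha$. The points of $\AC(\Pi)$ are the weighted systems with $\sum c_\alpha=1$, and $\PP f(x)$ is the ray through $f(x)$.

\subsection{Variation of lengths}

\begin{lem}\label{lem:length}
Let $\alpha$ be an arc and $\gamma$ a connection. Then $\dl_\gamma(f_\alpha)$ is positive if $\alpha$ crosses $\gamma$, and zero otherwise.
\end{lem}

\begin{proof}
A lift of $\alpha$ contributes to \eqref{eq:length} only if exactly one of $v_i,v_j$ is far; by symmetry, say $v_j$. If $v_i$ is an end of the lift, then $u_\alpha\in\R v_i$ and the contribution is zero. Otherwise the lift crosses $v_iv_j$. For a finite arc with $u_\alpha=P-Q$, the points $v_i,P,v_j,Q$ are then in cyclic order, so
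\[\det(v_i,P,v_j)\geq0\qquad\text{and}\qquad-\det(v_i,Q,v_j)\geq0.\]
These are not both zero, since $P$ and $Q$ lie on different edges. For an arc ending at a vertex, only the term of that vertex is present, and it is positive.
\end{proof}

Hence $f(x)\in\Lambda$ if and only if the support of $x$ is filling. In particular $\Lambda\neq\varnothing$, so its closure $\overline\Lambda$ is given by the inequalities $\dl_\gamma\geq0$, and $f$ takes its values in $\overline\Lambda$.

\section{Parametrisation of infinitesimal deformations of polygons}\label{sec:proof}

We prove the following statement.

\begin{thm}\label{thm:main}
Let $\Pi$ be a decorated $n$-gon ($n\geq3$) or a decorated once-punctured $n$-gon ($n\geq1$). For every template, $f$ is a bijection from the set of weighted systems to $\overline\Lambda$.
\end{thm}

\begin{proof}[Theorem \ref{thm:main} implies Theorem A]
The map $\PP f\colon\AC(\Pi)\to\PP^+\overline\Lambda$ is a continuous bijection between compact Hausdorff spaces, hence a homeomorphism. By Lemma \ref{lem:length}, the preimage of $\PP^+\Lambda$ is $\PAC(\Pi)$. Finally, for any connection $\gamma$, the space $\PP^+\Lambda$ is homeomorphic to $\Lambda\cap\{\dl_\gamma=1\}$. This is a nonempty open convex subset of an affine space of dimension $N-1$.
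\end{proof}

\paragraph{Idea of the proof.}
For a simplex $\sigma$, let $C(\sigma)\subset\overline\Lambda$ be the closed cone generated by the $f_\alpha$ with $\alpha\in\sigma$. We show that these cones are simplicial, and that neighbouring maximal cones lie on opposite sides of their common wall. All generic points of $\Lambda$ are then covered the same number of times, and one example shows that this number is $1$.

\subsection{Codimension 0 faces}

\begin{prop}\label{prop:basis}
For every template and every maximal simplex $\sigma$, the vectors $f_\alpha$ with $\alpha\in\sigma$ form a basis of $E$.
\end{prop}

\begin{proof}
There are $N$ of these vectors, so it suffices to show that any relation $\sum c_\alpha f_\alpha=0$ is trivial. In this proof, arcs and tiles are lifts of those of $\sigma$.

\medskip\noindent\emph{Step 1: the tile map.}
In the punctured case, call \emph{root} the lift of the punctured tile. We count $v_\infty$ as a vertex, which is a corner of the root and is near for every arc. In the unpunctured case, take as root any tile with a vertex among its corners, and let the near side of each arc be that of the root.

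The relation says that the family $\sum c_\alpha f_\alpha$ is a constant $-Z\in V^\Gamma$. For a tile $F$, put $\phi(F)=Z+\sum c_\alpha u_\alpha$, summing over the arcs which have $F$ on their far side. Then:
\begin{itemize}
\item $\phi$ jumps by $c_\alpha u_\alpha$ across each arc $\alpha$;
\item $\phi(F)\in\R v$ whenever the vertex $v$ is a corner of $F$.
\end{itemize}
The second point uses that $u_\alpha\in\R v$ for the arcs ending at $v$. We must show that $\phi=0$. Note that every tile has a finite arc among its sides, and that a tile with no vertex is a triangle bounded by three finite arcs.

\medskip\noindent\emph{Step 2: a cone attached to a finite arc.}
Let $u_\alpha=P-Q$. The planes of the two edges joined by $\alpha$ meet in a line. Let $w_\alpha$ be a generator of this line lying on the far side of the plane $\R P+\R Q$. Then $(P,Q,w_\alpha)$ is a basis of $V$. Define linear forms $h_\alpha,s_\alpha$ by
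\[ h_\alpha(aP+bQ+cw_\alpha)=a+b,\qquad s_\alpha(aP+bQ+cw_\alpha)=c. \]
Both vanish on $u_\alpha$. The form $s_\alpha$ is positive at far vertices and negative at near ones. The coordinates $a$ and $b$ are equations of the two edges, so they are nonnegative on $\cov$. Hence $h_\alpha\geq0$ at every vertex. Equality occurs only at a common endpoint of the two edges, which is then the only vertex on its side of $\alpha$.

Let $K_\alpha$ be the convex cone of vectors $Y+\mu w_\alpha$, where $\mu\geq0$ and $Y$ is a nonzero combination of far vertices with nonnegative coefficients. For $X\in K_\alpha$ we have $s_\alpha(X)>0$ and $h_\alpha(X)\geq0$. The linear form
\[ g=s_\alpha(X)\,h_\alpha-h_\alpha(X)\,s_\alpha \]
has the following properties:
\begin{enumerate}
\item[(a)] $g(X)=g(u_\alpha)=0$;
\item[(b)] $g(w_\alpha)\leq0$, and $g(v)\geq0$ for some far vertex $v$;
\item[(c)] $g(z)>0$ if $h_\alpha(z)>0>s_\alpha(z)$, and also if $z$ is any near vertex.
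\end{enumerate}
The second half of (b) holds because $g(Y)=-\mu g(w_\alpha)\geq0$. In (c), only a near vertex $z$ with $h_\alpha(z)=0$ needs comment. It is then the only near vertex, so there are at least two far vertices. Thus $h_\alpha(X)>0$, and again $g(z)>0$.

\medskip\noindent\emph{Step 3: if $F$ is the tile adjacent to a finite arc $\alpha$ on its far side, then $\phi(F)\in\R X$ for some $X\in K_\alpha$.}
We use induction on the number of tiles on the far side. If $F$ has a vertex, take $X$ to be that vertex.

Otherwise, let $\alpha_1,\alpha_2$ be the other two sides of $F$. The induction hypothesis gives vectors of $K_{\alpha_1}$ and $K_{\alpha_2}$, hence forms $g_1,g_2$ as in Step 2. By (a), both forms vanish on $\phi(F)$.

The corners of $F$ are three edges of the convex polygon $\cov$. Their planes bound a cone over a triangle, which contains $\cov$. Let $w_1,w_2,w_3$ generate this cone, numbered so that $\alpha_1,\alpha_2,\alpha$ cut off $w_1,w_2,w_3$ respectively. The edge opposite $w_i$ is on the near side of $\alpha_i$ for $i=1,2$, whereas the edge opposite $w_3$ is on the far side of $\alpha$. So, up to positive factors,
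\[ w_{\alpha_1}=w_1,\qquad w_{\alpha_2}=w_2,\qquad w_\alpha=-w_3. \]
Moreover $h_{\alpha_i}(w_j)>0>s_{\alpha_i}(w_j)$ for $i=1,2$ and $j\neq i$.

By (b), there is a far vertex $v$ of $\alpha_1$ with $g_1(v)\geq0$. It is near for $\alpha_2$ and far for $\alpha$. Properties (b) and (c) now give the following signs:
\[
\begin{array}{c|cccc}
 & v & w_1 & w_\alpha & w_2\\ \hline
g_1 & \geq0 & \leq0 & <0 & >0\\
g_2 & >0 & >0 & <0 & \leq0
\end{array}
\]
The map $(g_1,g_2)\colon V\to\R^2$ sends one of these four vectors into each closed quadrant. Therefore it vanishes at a convex combination $X$ of them, and $X\neq w_\alpha$.

We check that $X\in K_\alpha$. The edge between $w_1$ and $w_3$ has an endpoint $v'$ on the far side of $\alpha$. Write $v'=\lambda w_1+\mu w_3$ with $\lambda,\mu\geq0$. Since $w_3$ is on the near side, $\lambda>0$, and so $w_1=(v'+\mu w_\alpha)/\lambda\in K_\alpha$. Likewise $w_2\in K_\alpha$, and clearly $v\in K_\alpha$. Hence $X\in K_\alpha$.

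The columns $w_1$ and $w_\alpha$ of the table show that $g_1$ and $g_2$ are independent. Their common kernel is thus $\R X$, and it contains $\phi(F)$.

\medskip\noindent\emph{Step 4: conclusion.}
We show that $\phi$ vanishes on both sides of each finite arc $\alpha$, by induction on the distance from $\alpha$ to the root. Let $F'$ and $F$ be the adjacent tiles on the near and far side. Let $X$ be given by Step 3, and let $g$ be the associated form, so that $g(\phi(F'))=0$ by (a).

If $F'$ has a vertex $z$, then $\phi(F')\in\R z$ and $g(z)>0$, so $\phi(F')=0$. If not, $F'$ is not the root. It is then adjacent to a finite arc closer to the root, and $\phi(F')=0$ by induction. In both cases $\phi(F)\in\R u_\alpha\cap\R X$. This intersection is zero, because $s_\alpha(u_\alpha)=0<s_\alpha(X)$. So $\phi=0$, and all the $c_\alpha$ vanish.
\end{proof}

\subsection{Codimension 1 faces}

\begin{prop}\label{prop:wall}
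Let $\rho\cup\{\alpha\}$ and $\rho\cup\{\alpha'\}$ be distinct maximal simplices. For every template, $f_\alpha$ and $f_{\alpha'}$ lie on opposite sides of the hyperplane $H$ spanned by the $f_\beta$ with $\beta\in\rho$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:basis}, the determinants of the two bases do not vanish on the convex set of templates. Their signs are therefore constant, and it suffices to treat one template. The arcs $\alpha,\alpha'$ are the two chords of a tile of $\rho$, which is a quadrilateral or a punctured bigon.

\medskip\noindent\emph{Quadrilateral.}
Let $p_1,p_2,p_3,p_4$ represent points on the four corners of a lift of the tile, in order. They are in strictly convex position, so $\sum a_jp_j=0$ for some nonzero $a_j$ of alternating signs. No side or diagonal of the tile is a connection, so at most one corner is a vertex. Let $z$ be that vertex, or any vertex if there is none. Put $t=-\bil\cdot z$ and
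\[ u_{jk}=t(p_k)\,p_j-t(p_j)\,p_k\qquad(1\leq j<k\leq4). \]
Let $f_{jk}$ be the deformation \eqref{eq:strip} defined by $u_{jk}$, with far side running from $p_j$ to $p_k$.

If the pair $jk$ is an arc, then $u_{jk}\in U_{jk}$. The six pairs lie in different $\Gamma$-orbits, so these choices extend to a template. If the pair $jk$ is a side of the $2n$-gon, then $u_{jk}$ is a multiple of its vertex end, and one of its two sides contains no vertex. In that case $f_{jk}=0$.

For $r=1,2,3$, put $S=\sum_{j\leq r}a_jp_j=-\sum_{k>r}a_kp_k$. Then
\begin{equation}\label{eq:stress}
\sum_{j\leq r<k}a_ja_k\,u_{jk}=-t(S)\,S+t(S)\,S=0.
\end{equation}
The left-hand side is the contribution of our lift to $\sum_{j<k}a_ja_kf_{jk}$ at any vertex between $p_r$ and $p_{r+1}$. If $p_r$ is a vertex, it is also the contribution at $p_r$, modulo $\R p_r$. The other vertices receive nothing. Hence $\sum_{j<k}a_ja_kf_{jk}=0$, and so $a_1a_3f_{13}+a_2a_4f_{24}\in H$. Both coefficients are positive, as required.

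\medskip\noindent\emph{Punctured bigon.}
Both corners are edges, since both loops are arcs. Let $(p_j)_{j\in\Z}$ represent points on the successive lifts of these edges, with $p_{j+2}=Tp_j$ and $\bil{p_j}{v_\infty}=-1$. Take $u_{jk}=p_j-p_k$ for the sides $01$, $12$ and for the loops $02$, $13$.

The points $p_0,p_1,p_2,v_\infty$ are in strictly convex position, so $p_1+cv_\infty=ap_0+bp_2$ with $a,b,c>0$. Pairing with $v_\infty$ gives $a+b=1$. Therefore
\[ u_{02}=\frac{u_{01}-cv_\infty}{b}=\frac{u_{12}+cv_\infty}{a}. \]
Let $\theta_0$ (resp.\ $\theta_1$) be the family equal to $v_\infty$ at the vertices between $p_j$ and $p_{j+1}$ for $j$ even (resp.\ odd), and to zero elsewhere. Their sum is constant, so $\theta_0=-\theta_1$ in $E$. Using the first expression for $u_{02}$ between $p_0$ and $p_1$, and the second between $p_1$ and $p_2$, we get
\[ f_{02}=\frac{f_{01}-c\theta_0}{b}+\frac{f_{12}+c\theta_1}{a}\equiv\Bigl(\frac cb+\frac ca\Bigr)\theta_1\pmod H. \]
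After a shift of indices, the same computation shows that $f_{13}$ is congruent to a positive multiple of $\theta_0=-\theta_1$.
\end{proof}

\subsection{Counting the sheets}

Call a point of $\Lambda$ \emph{generic} if it lies in no cone $C(\rho)$ with $|\rho|<N$. Generic points are dense in $\overline\Lambda$. For a simplex $\tau$, let $d_\tau(y)$ be the number of maximal simplices $\sigma\supset\tau$ such that $y\in C(\sigma)$.

\begin{lem}\label{lem:count}
Let $x$ be a weighted system with support $\tau$. Let $B$ be an open convex neighbourhood of $f(x)$ which meets only those cones $C(\rho)$ that contain $f(x)$. Then $d_\tau$ is constant and positive on the generic points of $B$.
\end{lem}

Such a $B$ exists, because the cones are closed and finite in number.

\begin{proof}
Join two generic points of the open convex set $B\cap\Lambda$ by a polygonal path in this set. Choose the path to avoid the cones $C(\rho)$ with $|\rho|\leq N-2$, and to be transverse to those with $|\rho|=N-1$.

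Suppose that at a point $q$ the path enters or leaves $C(\sigma)$, where $\sigma\supset\tau$ is maximal. Then $q\in C(\rho)$ for exactly one face $\rho\subset\sigma$ with $N-1$ arcs. As $q\in B$, we have $f(x)\in C(\rho)$, so $\tau\subset\rho$ by Proposition \ref{prop:basis}. As $q\in\Lambda$, the simplex $\rho$ is filling. By Lemma \ref{lem:comb} it lies in exactly one other maximal simplex, which contains $\tau$. By Proposition \ref{prop:wall}, the cone of that simplex lies on the other side of $C(\rho)$. So the cones entered at $q$ are paired with those left at $q$, and $d_\tau$ does not change.

Finally, $\tau$ lies in some maximal simplex $\sigma$, and the interior of $C(\sigma)$ contains generic points of $B$. So the constant is positive.
\end{proof}

\begin{lem}\label{lem:one}
Every generic point lies in $C(\sigma)$ for exactly one maximal simplex $\sigma$.
\end{lem}

\begin{proof}
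Lemma \ref{lem:count}, with $x=0$ and $B=E$, shows that the number of such $\sigma$ is a positive constant. So it suffices to find a point of $\overline\Lambda$ that lies in only one maximal cone, since nearby generic points then lie in no other.

Let $r=n-1$ without a puncture and $r=n$ with one. Consider the connections $\gamma_j=v_0v_j$ for $1\leq j\leq r$, and let $\tau$ be the simplex of the arcs $v_0e_j$ for $1\leq j<r$. The $\gamma_j$ cut the $2n$-gon into the quadrilaterals $(v_0,v_j,e_j,v_{j+1})$ and two tiles containing no chord. So the arcs which cross no $\gamma_j$ are exactly those of $\tau$.

Put $y=\sum_{\alpha\in\tau}f_\alpha$. Then $\dl_{\gamma_j}(y)=0$ for all $j$. By Lemma \ref{lem:length}, any weighted system with image $y$ is supported in $\tau$. By Proposition \ref{prop:basis}, it equals $\sum_{\alpha\in\tau}\alpha$. Hence $y\in C(\sigma)$ forces $\tau\subset\sigma$.

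The tiles of $\tau$ are the quadrilaterals $(v_0,e_{j-1},v_j,e_j)$ for $1\leq j<n$ and, in the punctured case, a punctured bigon with corners $v_0$ and $e_{n-1}$. In each tile, one of the two chords is a connection $\gamma_j$. So only one maximal simplex contains $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The image of $f$ is closed and contains all generic points, so it equals $\overline\Lambda$. Suppose that $f(x)=f(x')$, and let $\tau,\tau'$ be the supports of $x,x'$. By Lemma \ref{lem:count}, a generic point close to $f(x)$ lies in $C(\sigma)$ and in $C(\sigma')$ for some maximal simplices $\sigma\supset\tau$ and $\sigma'\supset\tau'$. Lemma \ref{lem:one} gives $\sigma=\sigma'$, and Proposition \ref{prop:basis} then gives $x=x'$.
\end{proof}

\begin{rem}
In the punctured case, the cone $\Lambda$ is unchanged if one also asks that the non-simple geodesics $v_iv_j$ be lengthened. Indeed, each of them crosses an arc of any filling simplex, and the proof of Lemma \ref{lem:length} applies to it.
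\end{rem}

\subsection{Undecorated polygons}\label{sec:undeco}

The arcs of an undecorated polygon are the finite arcs other than the \emph{ears}, that is, other than those which cut off a single vertex.

\begin{proof}[Proof of Theorem B]
Let $\Pi_0$ be the undecorated polygon and $E_0=T_m\Def(\Pi_0)$. Choose horoballs to obtain a decorated polygon $\Pi$. Forgetting them defines a surjection $\pi\colon E\to E_0$, whose kernel has dimension $n$. The strip map of $\Pi_0$ is $\pi\circ f$.

The $n$ ears form a filling simplex $\varepsilon$ of $\AC(\Pi)$. An arc crosses an ear exactly when it ends at the vertex cut off by that ear. So $\AC(\Pi_0)$ is the link of $\varepsilon$. Extend the given template to $\Pi$, taking for the ear at $v$ a vector $P-Q$ with $\bil Pv=\bil Qv$. This vector lies in $v^\perp$, so the deformation only rescales the horoball $v$. By Proposition \ref{prop:basis}, the $f_\alpha$ with $\alpha\in\varepsilon$ form a basis of $\ker\pi$.

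Let $\xi\in E$, and put $y=\sum_{\alpha\in\varepsilon}f_\alpha\in\Lambda$. For small $\delta>0$, the point $y+\delta\xi$ lies in $\Lambda$, hence in a cone $C(\sigma)$, and this cone contains $y$. The injectivity in Theorem \ref{thm:main} gives $\varepsilon\subset\sigma$. Applying $\pi$, we see that $\pi(\xi)$ is the image of a weighted system of $\Pi_0$.

Now let $x,x'$ be weighted systems of $\Pi_0$ with $\pi f(x)=\pi f(x')$. Then $f(x)-f(x')$ is a linear combination of the $f_\alpha$ with $\alpha\in\varepsilon$. Adding suitable nonnegative weights on the ears to $x$ and to $x'$, we obtain two weighted systems of $\Pi$ with the same image. They coincide by Theorem \ref{thm:main}, so $x=x'$.

Thus $\pi\circ f$ induces a continuous bijection from the compact space $\AC(\Pi_0)$ to the sphere $\PP^+E_0$, of dimension $N-n-1$. It is therefore a homeomorphism.
\end{proof}

\end{document}
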